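\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}}
\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\ee{\mathbf{e}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\age}{age}

\begin{document}
\title[Abelian varieties with a torsion point]{The Kodaira dimension of the moduli space of abelian varieties with a torsion point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The modular curve $X_1(N)$ has a counterpart in every dimension, the moduli space $\cA_g^1(N)$ of pairs $[A,\eta]$, where $A$ is a complex principally polarized abelian variety of dimension $g$ and $\eta\in A$ is a point of exact order $N$. This is an irreducible variety, and forgetting $\eta$ defines a finite map $\pi:\cA_g^1(N)\to \cA_g$. For $g\geq 7$ it is of general type, because $\cA_g$ is, by the work of Tai, Freitag and Mumford (cf. \cite{T}, \cite{Fr}, \cite{Mu}). For $g=2$ it is of general type for all but finitely many $N$ (cf. \cite{Bor}). This holds in particular for all primes $N>71$, as follows from \cite{E} by passing to the $(1,N)$-polarized surface $A/\langle\eta\rangle$.

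In the remaining dimensions $\cA_g$ gives little help. It is unirational for $g\leq 5$, and for $g=6$ Dittmann, Salvati Manni and Scheithauer proved that $\kappa(\cA_6)\geq 0$ (cf. \cite{DSS}). Much is known about \emph{full} level structures (see \cite{HS}, \cite{AV}), where one profits from the fact that the cover is ramified along the entire boundary. This fails for $\pi$, however large $N$ is. For $3\leq g\leq 6$ we have found in the literature no explicit $N$ for which $\cA_g^1(N)$ is shown to be of general type. We prove:

\begin{theorem}\label{main}
The moduli space $\cA_g^1(N)$ is of general type in each of the following cases:
\begin{enumerate}
\item $g=6$ and $N\geq 5$.
\item $g=5$ and $N\geq 15$.
\item $g=4$ and $N/\gcd(N,60)\geq 31$, for instance $N$ is a prime $\geq 31$.
\item $g=3$ and $N/\gcd(N,420)\geq 85$, for instance $N$ is a prime $\geq 89$.
\end{enumerate}
\end{theorem}

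Thus for $g\geq 3$ the spaces $\cA_g^1(N)$ are of general type outside an explicit finite list of pairs $(g,N)$. We do not decide the cases on that list, and we make no claim that the bounds are sharp. In dimension $6$, the only non-trivial levels not covered are $N=2,3,4$.

The nature of the problem can be read off from the canonical class. Let $\lambda$ be the Hodge class and $\Delta$ the boundary of the partial compactification of $\cA_g$ by rank one degenerations. Above $\Delta$ there is a divisor $\Delta_n$ for each $n\mid N$, along which the Weil pairing of $\eta$ with the vanishing cycle has order $n$. For $g\geq 3$ and $N\geq 5$,
$$\pi^*(\Delta)=\sum_{n\mid N} n\,\Delta_n\quad \mbox{ and }\quad K\equiv (g+1)\lambda-\sum_{n\mid N}\Delta_n .$$
A cusp form pulled back from $\cA_g$ vanishes to high order along $\Delta_n$ when $n$ is large, but gains nothing along $\Delta_1$. We therefore need modular forms depending on $\eta$ whose \emph{slope} along $\Delta_1$, that is, weight divided by vanishing order, is less than $g+1$. These are then multiplied by forms coming from $\cA_g$. Such a combination of a pulled-back divisor with one that depends on the torsion point was used for moduli of curves in \cite{FL}.

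Our first source of forms consists of theta series with alternating coefficients attached to even unimodular lattices. Harmonic theta series of the Leech lattice were used in level one in \cite{DSS} and \cite{CT}. We give the series a characteristic determined by $\eta$, as one does when evaluating a Jacobi form at a torsion point (cf. \cite{EZ}). This breaks the symmetries of the lattice that would force the series to vanish.

\begin{theorem}\label{lattices}
There is a non-zero modular form on $\cA_g^1(N)$, with a character of finite order,
\begin{enumerate}
\item of weight $5$ and vanishing to order at least $1$ along $\Delta_1$, if $g=5$ and $N\geq 15$, or if $g=6$ and $N\geq 19$;
\item of weight $13$ and vanishing to order at least $2$ along $\Delta_1$, if $g=6$ and $N\in\{5,6,7,8,9,11,13,17\}$.
\end{enumerate}
\end{theorem}

For $g\leq 4$ these slopes are too large. Our second source is determinantal and produces arbitrarily small slopes.

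\begin{theorem}\label{determinants}
Let $s\geq 2$ be even and let $N>s(s^g-1)/(s-1)$. There exist integers $k_1,\ldots,k_{s^g}$ such that the locus
$$\bigl\{[A,\eta]\in \cA_g^1(N): \mbox{ some divisor in } |s\Theta| \mbox{ contains } k_1\eta,\ldots,k_{s^g}\eta\bigr\}$$
is the zero locus of a non-zero modular form of weight $s^g/2$ which vanishes to order at least $s^{g-1}(s^2+2)/24$ along $\Delta_1$. Its slope along $\Delta_1$ is therefore at most $12s/(s^2+2)$.
\end{theorem}

It remains to show that the resulting pluricanonical forms are holomorphic on a smooth projective model. The boundary divisors of higher rank are controlled by Hermite's inequality. A suitable toroidal compactification of $\cA_g^1(N)$ has canonical singularities for $g\geq 5$. For $g=3,4$ there are non-canonical singularities, coming from elliptic factors with $j$-invariant $0$, and we check that our determinants vanish there to sufficiently high order.

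Section 1 describes the boundary of $\cA_g^1(N)$ and reduces Theorem \ref{main} to a numerical criterion. The theta series are studied in Section 2, which settles the cases $g=5,6$, and the determinants in Section 3, which settles $g=3,4$. Section 4 is devoted to the singularities.

\section{The boundary of $\cA_g^1(N)$}

We write $\ee(x):=\exp(2\pi i x)$. A point $\tau$ of the Siegel space $\HH_g$ and a vector $m=(a,b)\in \QQ^g\times\QQ^g$ determine the torsion point $\tau a+b$ of $\CC^g/(\tau\ZZ^g+\ZZ^g)$. An element $\gamma=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in \Sp_{2g}(\ZZ)$ acts by
$$\gamma\tau=(A\tau+B)(C\tau+D)^{-1},\qquad \gamma m=(Da-Cb,\ -Ba+Ab).$$
The action is transitive on the elements of order $N$ in $\QQ^{2g}/\ZZ^{2g}$. We fix $m$ of order $N$ and denote by $\Gamma$ the stabilizer of its class, so that $\cA_g^1(N)=\Gamma\backslash\HH_g$. If $N'\mid N$, there is a finite surjection $\cA_g^1(N)\to\cA_g^1(N')$. Hence being of general type passes from a level to its multiples.

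For an integral symmetric matrix $Q$, the translation $t_Q:\tau\mapsto\tau+Q$ sends $(a,b)$ to $(a,b-Qa)$. If $-t_Q$ fixes $(a,b)$ modulo $\ZZ^{2g}$, then $2a$ and $4b$ are integral. It follows that
\begin{equation}\label{regular}
\mbox{for $N\geq 5$, no conjugate of $\Gamma$ contains an element of the form $-t_Q$.}
\end{equation}

Modular forms are allowed to have a character of finite order. If $f$ is a modular form of weight $k$ for $\Gamma$ and $\gamma\in\Sp_{2g}(\ZZ)$, there is an expansion
$$(f|\gamma)(\tau):=\det(C\tau+D)^{-k}f(\gamma\tau)=\sum_T c_\gamma(T)\,\ee(\tr T\tau)$$
over rational positive semi-definite matrices $T$. For a positive semi-definite $Q$ we set
$$\ord_{\gamma,Q}(f):=\min\{\tr(TQ): c_\gamma(T)\neq 0\}.$$

\begin{definition}
Let $\gamma\in\Sp_{2g}(\ZZ)$ and write $\gamma^{-1}m=(a,b)$. Let $Q\neq 0$ be an integral positive semi-definite matrix. We call $(\gamma,Q)$ a \emph{boundary pair} if $Qa\in\ZZ^g$. Its \emph{level} is the least integer $n\geq 1$ such that $n\,(x\cdot a)\in \ZZ$ for all $x\in\ZZ^g\cap Q(\QQ^g)$.
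\end{definition}

For $N\geq 5$, every boundary divisor of a toroidal compactification of $\cA_g^1(N)$ comes from a boundary pair $(\gamma,Q)$, and $f$ vanishes along it to order $\ord_{\gamma,Q}(f)$ (cf. \cite{AMRT}, Chapters III and IV). The components of $\Delta_n$ correspond to the pairs $(\gamma, n\,xx^t)$ of level $n$, with $x\in\ZZ^g$ primitive.

Let $\mu_r$ be the $r$-th power of the Hermite constant in rank $r$ (cf. \cite{CS}, Chapter 1):
$$(\mu_1,\ldots,\mu_6)=\bigl(1,\ \tfrac43,\ 2,\ 4,\ 8,\ \tfrac{64}{3}\bigr).$$
The next lemma is the inequality of Barnes and Cohn \cite{BC}, with the level taken into account.

\begin{lemma}\label{hermite}
Let $(\gamma,Q)$ be a boundary pair of level $n$, with $Q$ of rank $r\leq 6$. Assume that $\ord_{\gamma,xx^t}(f)\geq\beta>0$ for every primitive $x\in\ZZ^g\cap Q(\QQ^g)$. Then
$$\ord_{\gamma,Q}(f)\ \geq\ \beta\, r\,(n/\mu_r)^{1/r}\ \geq\ \beta .$$
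\end{lemma}

\begin{proof}
Let $X$ be a $g\times r$ matrix whose columns form a basis of $\ZZ^g\cap Q(\QQ^g)$. Then $Q=XQ'X^t$, with $Q'$ integral and positive definite. The vector $a':=X^ta$ has order $n$ in $\QQ^r/\ZZ^r$ and satisfies $Q'a'\in\ZZ^r$. Thus $n$ divides $\det Q'$.

Suppose that $c_\gamma(T)\neq0$ and put $T':=X^tTX$. By assumption, $T'$ takes values at least $\beta$ on $\ZZ^r\setminus\{0\}$, hence $\det T'\geq \beta^r/\mu_r$. The inequality of arithmetic and geometric means, applied to the eigenvalues of $T'Q'$, gives
$$\tr(TQ)=\tr(T'Q')\geq r(\det T'\det Q')^{1/r}\geq \beta\, r\,(n/\mu_r)^{1/r}.$$
Finally, $r^r\geq\mu_r$.
\end{proof}

A modular form $G$ for $\Sp_{2g}(\ZZ)$ which vanishes to order $\beta$ along $\Delta$ satisfies the hypothesis of Lemma \ref{hermite} at every boundary pair. We use two such forms.

\begin{example}\label{thetanull}
For $g\geq 3$, the product $\chi_g$ of the even theta constants has weight $2^{g-2}(2^g+1)$ and vanishes to order $2^{2g-5}$ along $\Delta$ (cf. \cite{Mu}). Its slope equals $9$, $17/2$ and $33/4$ for $g=3$, $4$ and $5$ respectively.
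\end{example}

\begin{example}\label{dss}
By \cite{DSS}, there is a non-zero cusp form of weight $14$ for $\Sp_{12}(\ZZ)$ which vanishes to order $2$ along $\Delta$. Its slope equals $7$.
\end{example}

Let $Z\subset\HH_g$ be the locus of polarized products $E\times A'$, where $E$ is an elliptic curve and $\eta\in\{0\}\times A'$. It is the union of the submanifolds $\gamma(\HH_1\times\HH_{g-1})$ for which $\gamma^{-1}m=(a,b)$ has $a_1,b_1\in\ZZ$.

\begin{proposition}\label{criterion}
Let $3\leq g\leq 6$ and $N\geq 5$, with $N>12$ if $g\leq 4$. Let $f\neq0$ be a modular form of weight $k$ for $\Gamma$, and $G\neq 0$ a cusp form of slope $s(G)$ for $\Sp_{2g}(\ZZ)$. Assume that there are an integer $n_0$ and rational numbers $\beta>0$ and $0<y<1$ such that:
\begin{enumerate}
\item $\ord_{\gamma,Q}(f)\geq\beta$ for all boundary pairs of level less than $n_0$.
\item $n_0(ry)^r\geq\mu_r$ for $1\leq r\leq g$.
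\item $(1-y)\,k/\beta+y\,s(G)<g+1$.
\item If $g\leq 4$, then $f$ has multiplicity at least $(5-g)\beta/(1-y)$ along $Z$.
\end{enumerate}
Then $\cA_g^1(N)$ is of general type.
\end{proposition}

\begin{proof}
Let $\beta'$ be the vanishing order of $G$ along $\Delta$. For sufficiently divisible $l$, the form
$$F:=f^{\,l(1-y)/\beta}\,G^{\,ly/\beta'}$$
has trivial character. At a boundary pair of level less than $n_0$, its order is at least $l(1-y)+ly=l$, by (1) and Lemma \ref{hermite}. At a boundary pair of level at least $n_0$, the second factor alone has order at least $l$, by (2) and Lemma \ref{hermite}. If $g\leq 4$, then $F$ has multiplicity at least $(5-g)l$ along $Z$, by (4).

By (3), the weight of $F$ equals $l(g+1-\epsilon)$, with $\epsilon>0$ independent of $l$. Theorem \ref{extension} now shows that for every modular form $P$ of weight $l\epsilon$ for $\Sp_{2g}(\ZZ)$, the product $FP$ defines a holomorphic $l$-canonical form on a smooth projective model of $\cA_g^1(N)$. The space of such $P$ has dimension growing like $l^{g(g+1)/2}$.
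\end{proof}

\section{Theta series and effective divisors on $\cA_g^1(N)$}

Let $\Lambda$ be a positive definite even unimodular lattice of rank $2k$, so that $4\mid k$. We write $q(x):=\langle x,x\rangle/2$. We fix a vector $c\in\Lambda$ and an alternating $g$-linear form $\phi$ on $\Lambda\otimes\CC$. For $v=(v_1,\ldots,v_g)\in(\Lambda\otimes\QQ)^g$ we set $T_v:=\frac12\bigl(\langle v_i,v_j\rangle\bigr)_{i,j}$, and for any $m=(a,b)\in\QQ^{2g}$ we define
$$\Theta_m(\tau):=\sum_{v_j\in a_jc+\Lambda}\phi(v_1,\ldots,v_g)\ \ee\Bigl(\tr (T_v\tau)+\sum_{j=1}^g b_j\langle c,v_j\rangle-q(c)\,a\cdot b\Bigr).$$
The classical transformation law for these series takes the following form.

\begin{lemma}\label{transformation}
For $\gamma\in\Sp_{2g}(\ZZ)$ and $(a',b')\in\ZZ^{2g}$ one has
$$\Theta_{\gamma m}(\gamma\tau)=\det(C\tau+D)^{k+1}\,\Theta_m(\tau),\qquad
\Theta_{m+(a',b')}=\ee\bigl(q(c)(a\cdot b'-a'\cdot b)\bigr)\,\Theta_m .$$
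\end{lemma}

\begin{proof}
The second identity holds term by term. For the first, we may assume that $\gamma$ is a translation $t_Q$ or the inversion, since these generate $\Sp_{2g}(\ZZ)$. Write $v_j=a_jc+u_j$. Then
\begin{equation}\label{trace}
\tr(T_vQ)=\tr(T_uQ)+\sum_j (Qa)_j\langle c,u_j\rangle+q(c)\,a^tQa,
\end{equation}
and $\tr(T_uQ)\in\ZZ$. Replacing $b$ by $b-Qa$ subtracts precisely the last two terms of (\ref{trace}) from the exponent. This settles the case of $t_Q$.

The inversion sends $\tau$ to $-\tau^{-1}$ and $(a,b)$ to $(-b,a)$. Here the identity is the Poisson summation formula for the unimodular lattice $\Lambda^g$. The Gaussian contributes $\det(\tau/i)^k=\det(\tau)^k$. The polynomial $\phi$ is pluriharmonic and satisfies $\phi(v\tau)=\det(\tau)\phi(v)$, so it contributes one further factor $\det(\tau)$.
\end{proof}

Consequently, $\Theta_m$ is a modular form of weight $k+1$ for $\Gamma$, and $\Theta_m|\gamma=\Theta_{\gamma^{-1}m}$. Moreover, to show that $\Theta_m\neq 0$ we are free to replace $m$ by any other vector of order $N$.

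\begin{proposition}\label{orders}
Let $(\gamma,Q)$ be a boundary pair of level $n$, with $g\leq 6$.
\begin{enumerate}
\item If $n$ divides $q(c)$, then $\ord_{\gamma,Q}(\Theta_m)\geq 1$.
\item If $n=1$ and $\Lambda$ has no roots, then $\ord_{\gamma,Q}(\Theta_m)\geq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma^{-1}m=(a,b)$. Only linearly independent $v_1,\ldots,v_g$ contribute to $\Theta_{(a,b)}$, and for these $\tr(T_vQ)>0$. We have $Qa\in\ZZ^g\cap Q(\QQ^g)$, hence $n\,a^tQa\in\ZZ$. If $n\mid q(c)$, then (\ref{trace}) shows that $\tr(T_vQ)$ is an integer, which proves (1).

If $n=1$ and $x\in\ZZ^g\cap Q(\QQ^g)$ is primitive, then $\sum_j x_jv_j$ is a non-zero vector of $\Lambda$. Therefore $\tr(T_v\,xx^t)=q(\sum_j x_jv_j)\geq 2$, and (2) follows from Lemma \ref{hermite}.
\end{proof}

It remains to choose $c$ and $\phi$ so that $\Theta_m$ does not vanish identically.

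\subsection{The lattice $E_8$}
Let $\alpha_1,\ldots,\alpha_8$ be the simple roots of $E_8$, numbered as in Bourbaki, and let $\varpi_1,\ldots,\varpi_8$ be the fundamental weights. The highest root is $\varpi_8$, and
$$\bigl(\langle\varpi_i,\varpi_j\rangle\bigr)=\left(\begin{smallmatrix}
4&5&7&10&8&6&4&2\\
5&8&10&15&12&9&6&3\\
7&10&14&20&16&12&8&4\\
10&15&20&30&24&18&12&6\\
8&12&16&24&20&15&10&5\\
6&9&12&18&15&12&8&4\\
4&6&8&12&10&8&6&3\\
2&3&4&6&5&4&3&2\end{smallmatrix}\right).$$
From this matrix one sees that the only dominant vectors with $q=1,2,3,6$ are $\varpi_8,\varpi_1,\varpi_7,\varpi_6$ respectively. Those with $q=4$ are $\varpi_2$ and $2\varpi_8$.

\begin{proposition}\label{e8}
Let $\Lambda=E_8$. For a suitable $\phi$, the form $\Theta_m$ is non-zero in the following cases:
\begin{enumerate}
\item $g=5$, $N\geq 15$ and $c=\varpi_1+\varpi_2+\varpi_6+\varpi_7+\varpi_8$.
\item $g=6$, $N\geq 19$ and $c=\varpi_1+\varpi_2+\varpi_3+\varpi_6+\varpi_7+\varpi_8$.
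\end{enumerate}
\end{proposition}

\begin{proof}
We take $a=(1/N,0,\ldots,0)$ and $b=0$, and exhibit a Fourier coefficient to which a single term contributes.

The number $\langle c,\varpi_8\rangle$ equals $14$ in case (1) and $18$ in case (2). Thus $|\langle c/N,\alpha\rangle|<1$ for all roots $\alpha$, that is, $c/N$ lies in the interior of the Voronoi cell of $E_8$ (cf. \cite{CS}, Chapter 21). It follows that $c/N$ is the only vector of its length in $c/N+\Lambda$.

If $u\neq\varpi_i$ lies in the Weyl group orbit of $\varpi_i$, then $\varpi_i-u$ is a non-negative combination of simple roots in which $\alpha_i$ occurs. Hence $\langle c,u\rangle<\langle c,\varpi_i\rangle$ whenever $\langle c,\alpha_i\rangle>0$. For $i=1,6,7,8$, this shows that $\varpi_i$ is determined, among all vectors of $\Lambda$, by its length and its scalar product with $c$. In case (2) the same holds for $\varpi_2$, because $\langle c,\varpi_2\rangle=41>36=\langle c,2\varpi_8\rangle$.

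We conclude that the tuple
$$v=(c/N,\varpi_1,\varpi_6,\varpi_7,\varpi_8),\quad\mbox{respectively}\quad v=(c/N,\varpi_1,\varpi_2,\varpi_6,\varpi_7,\varpi_8),$$
is determined by $T_v$. The corresponding Fourier coefficient equals $\phi(v)$. The entries of $v$ are linearly independent, so we can choose $\phi$ with $\phi(v)\neq0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main} when $g=5$.}
Let $f$ be the form of weight $5$ from Proposition \ref{e8} (1). One computes $q(c)=66$. By Proposition \ref{orders}, $f$ has order at least $1$ at all boundary pairs of level $1$, $2$ or $3$. We apply Proposition \ref{criterion} with $G=\chi_5$, $\beta=1$, $n_0=4$ and $y=3/10$. For $r=1,\ldots,5$, the numbers $n_0(ry)^r$ are at least $1.2,\ 1.44,\ 2.9,\ 8,\ 30$, so condition (2) holds. Condition (3) reads
$$\frac{7}{10}\cdot 5+\frac{3}{10}\cdot\frac{33}{4}=\frac{239}{40}<6. \eqno{\Box}$$

\subsection{The Leech lattice}
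Let $L$ be a Niemeier lattice with roots, of Coxeter number $h$. We choose simple roots and denote the Weyl vector by $\rho$. We put $N:=h+1$, fix a simple root $\alpha$, and set
$$M:=\{x\in L:\langle x,\rho\rangle\equiv 0 \bmod N\},\qquad \Lambda:=M+\ZZ\,(\rho/N+\alpha).$$
We need the following facts, due to Conway and Sloane and to Borcherds (see \cite{CS}, Chapters 24 and 26, \cite{Bo}, and \cite{CL}, Section 3.4):
\begin{enumerate}
\item[(a)] $\rho\in L$ and $q(\rho)=h(h+1)$.
\item[(b)] No point of $L$ is closer to $\rho/h$ than the origin. Equivalently, $\langle x,\rho\rangle\leq h\,q(x)$ for all $x\in L$.
\item[(c)] The $(h+1)$-neighbour $\Lambda$ of $L$ is the Leech lattice.
\end{enumerate}
In Lorentzian terms, $\Lambda=w^{\perp}/\ZZ w$ for the isotropic vector $w=(\rho,h,h+1)$ in the orthogonal sum of $L$ and a hyperbolic plane.

We take $c:=N\alpha\in\Lambda$. The next lemma allows us to recognize $\rho$ and $L$ from the matrices $T_v$.

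\begin{lemma}\label{cosets}
\emph{(1)} If $v\in\alpha+\Lambda$ and $q(v)=h/N$, then $v=-\rho/N$. This vector does lie in $\alpha+\Lambda$.

\noindent\emph{(2)} For every $t\in\ZZ$, one has $\{v\in t\alpha+\Lambda:\langle v,\rho\rangle=t\}=\{v\in L:\langle v,\rho\rangle=t\}$.
\end{lemma}

\begin{proof}
The coset $t\alpha+\Lambda$ consists of the vectors $v=x+j\rho/N$ with $x\in L$, $j\in\ZZ$ and $\langle x,\rho\rangle\equiv t+j \bmod N$.

For $t=1$, fact (a) gives $q(v)\equiv \bigl(j(j+1)+j^2h\bigr)/N\equiv j/N \bmod \ZZ$. If $q(v)=h/N$, we may therefore take $j=-1$, and then $q(x)=\langle x,\rho\rangle/N$. By (b) this forces $x=0$, which proves (1).

For any $t$ we have $\langle v,\rho\rangle\equiv t+j+2hj\equiv t-j\bmod N$. If $\langle v,\rho\rangle=t$, then $N\mid j$, so $v\in L$. The opposite inclusion in (2) is the case $j=0$.
\end{proof}

\begin{proposition}\label{leech}
Let $g=6$, and let $N$ and the root system of $L$ be as in the table
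$$\begin{array}{c|cccccccc}
N&5&6&7&8&9&11&13&17\\ \hline
L&A_3^8&A_4^6&D_4^6&A_6^4&A_7^2D_5^2&D_6^4&E_6^4&A_{15}D_9
\end{array}$$
Then $\Theta_m\neq0$ for a suitable $\phi$.
\end{proposition}

\begin{proof}
We take $a=\frac1N(1,1,2,1,2,1)$ and $b=0$. Consider the finite set of tuples $v$ occurring in $\Theta_m$ which satisfy
$$q(v_1)=h/N,\qquad q(v_j)=1\ \mbox{ and }\ \langle v_1,v_j\rangle=-a_j\ \mbox{ for } j\geq 2,$$
$$\langle v_2,v_3\rangle=\langle v_4,v_5\rangle=-1.$$
These are conditions on $T_v$, so the sum of $\phi(v)$ over this set is a sum of Fourier coefficients of $\Theta_m$. By Lemma \ref{cosets}, the conditions in the first line say exactly that $v_1=-\rho/N$, that $v_2,v_4,v_6$ are simple roots of $L$, and that $v_3,v_5$ are roots of $L$ of height $2$. Our sum is thus equal to
$$-\tfrac1N\,\phi(\rho\wedge B\wedge B\wedge S).$$
Here $S$ is the sum of the simple roots, and $B:=\sum x\wedge u$, where $x$ is a simple root, $u$ is a root of height $2$ and $\langle x,u\rangle=-1$. It suffices to show that $\rho\wedge S\wedge B\wedge B\neq0$.

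The pairs $(x,u)$ correspond to the oriented paths $x,x',x''$ of length $2$ in the Dynkin diagram, via $u=x'+x''$. The terms $x\wedge x''$ cancel upon reversing paths, and we obtain
$$B=\sum_{\mathrm{edges}\ \{x,x'\}}(\deg x'-\deg x)\ x\wedge x' .$$
Every component of the diagram with at least three vertices contributes at least $2$ to the rank of the bivector $B$, while $A_{15}$ and $D_9$ each contribute $4$. In all cases of the table, $B$ has rank at least $8$.

For a simple root $x$ we have $\langle\rho,x\rangle=1$ and $\langle S,x\rangle=2-\deg x$, so $\rho$ and $S$ are linearly independent. Passing to the quotient by their span lowers the rank of a bivector by at most $4$. The image of $B$ therefore has rank at least $4$, and its square is non-zero.
\end{proof}

Theorem \ref{lattices} follows from Propositions \ref{orders}, \ref{e8} and \ref{leech}.

\medskip

\noindent\emph{Proof of Theorem \ref{main} when $g=6$.}
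Every $N$ with $5\leq N\leq 18$ is a multiple of a level from Proposition \ref{leech}. We may thus assume that $N$ is one of those levels, or that $N\geq 19$. In the first case we let $f$ be the form of weight $13$ from Proposition \ref{leech} and put $\beta=2$. In the second we let $f$ be the form of weight $5$ from Proposition \ref{e8} (2) and put $\beta=1$.

We apply Proposition \ref{criterion} with $G$ as in Example \ref{dss}, $n_0=2$ and $y=1/2$. Condition (1) is Proposition \ref{orders}, condition (2) is the inequality $2(r/2)^r\geq\mu_r$, and condition (3) follows from
$$\frac12\cdot\frac{13}{2}+\frac12\cdot 7=\frac{27}{4}<7. \eqno{\Box}$$

\begin{remark}
For $g=4$, the weight $5$ is the canonical weight. The vector $c=\varpi_1+\varpi_2+\varpi_7+\varpi_8$ has $\langle c,\varpi_8\rangle=10$ and $q(c)=33$. For $N=11$, the argument of Proposition \ref{e8} applies to $v=(c/11,\varpi_1,\varpi_7,\varpi_8)$, and the character of $\Theta_m$ is trivial by Lemma \ref{transformation}. Cusp forms of canonical weight are square integrable, hence they extend to every smooth model (cf. \cite{Fr}). Thus $\cA_4^1(11)$ already has positive geometric genus.
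\end{remark}

\section{Determinantal divisors on $\cA_g^1(N)$}

Fix an even integer $s\geq 2$. For $\sigma\in(\ZZ/s\ZZ)^g$ and $m=(a,b)\in\QQ^{2g}$ we set
$$\theta_{\sigma,m}(\tau):=\sum_{u\in\ZZ^g+\sigma/s+a}\ee\Bigl(\frac s2\,u^t\tau u+s\,u\cdot b-\frac s2\,a\cdot b\Bigr).$$
Up to a non-zero factor independent of $\sigma$, these are the values at the point $\tau a+b$ of the standard basis of $H^0(s\Theta)$. Given integers $k_1,\ldots,k_{s^g}$, we consider the following determinant of Frobenius--Stickelberger type:
$$\mathcal D_m(\tau):=\det\bigl(\theta_{\sigma,k_jm}(\tau)\bigr)_{\sigma,j}.$$
It vanishes exactly when the points $k_j\eta$ lie on a divisor in $|s\Theta|$.

The computation of Lemma \ref{transformation} gives the familiar law
$$\bigl(\theta_{\sigma,\gamma m}(\gamma\tau)\bigr)_\sigma=\det(C\tau+D)^{1/2}\,R(\gamma)\,\bigl(\theta_{\sigma,m}(\tau)\bigr)_\sigma,$$
with a matrix $R(\gamma)$ independent of $m$ and $\tau$. For $t_Q$ it is diagonal with entries $\ee(\sigma^tQ\sigma/2s)$. For the inversion it is a root of unity times the unitary Fourier transform on $(\ZZ/s\ZZ)^g$. In both cases its determinant is a root of unity. Changing $m$ by an integral vector multiplies all the $\theta_{\sigma,m}$ by one and the same root of unity. Hence $\mathcal D_m$ is a modular form of weight $s^g/2$ for the stabilizer of $m$ modulo $\ZZ^{2g}$, and $\mathcal D_m|\gamma$ is a root of unity times $\mathcal D_{\gamma^{-1}m}$.

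\begin{proposition}\label{transversal}
If $d>s(s^g-1)/(s-1)$, the integers $k_j$ can be chosen so that $\mathcal D_m\neq0$ for all $m$ of order $d$.
\end{proposition}

\begin{proof}
It is enough to treat one $m$ of order $d$. We specialize to a product of elliptic curves and let it degenerate. Take $a=0$, $b=\frac1d(1,s,\ldots,s^{g-1})$ and $\tau=it\cdot 1_g$. Represent $\sigma$ by integers $-s/2<\sigma_\nu\leq s/2$. As $t\to\infty$,
$$e^{\pi t\,\sigma\cdot\sigma/s}\,\theta_{\sigma,km}(\tau)\longrightarrow p_\sigma\bigl(\ee(k/d)\bigr),\quad\mbox{ where }\quad p_\sigma(z):=\prod_{\nu=1}^g p_{\sigma_\nu}\bigl(z^{s^{\nu-1}}\bigr).$$
Here $p_j(z)=z^j$ for $|j|<s/2$ and $p_{s/2}(z)=z^{s/2}+z^{-s/2}$.

The top degrees $\sum_\nu\sigma_\nu s^{\nu-1}$ of the Laurent polynomials $p_\sigma$ are pairwise distinct, so the $p_\sigma$ are linearly independent. All their exponents lie in one interval of length $s(s^g-1)/(s-1)<d$. They therefore remain independent as functions on the $d$-th roots of unity, and some maximal minor of the matrix $\bigl(p_\sigma(\ee(k/d))\bigr)_{\sigma,k}$ is non-zero. We let the $k_j$ be its column indices.
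\end{proof}

\begin{proposition}\label{detorders}
Let $m=(a,b)\in\QQ^{2g}$.
\begin{enumerate}
\item If $x\in\ZZ^g$ is primitive and $x\cdot a\in\ZZ$, then every $T$ occurring in the Fourier expansion of $\mathcal D_m$ satisfies $x^tTx\geq s^{g-1}(s^2+2)/24$.
\item If $a_1,b_1\in\ZZ$, then $\mathcal D_m$ has multiplicity at least $s^g-s^{g-1}$ along $\HH_1\times\HH_{g-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The exponents in row $\sigma$ have the form $T=\frac s2uu^t$, with $x\cdot u\in (x\cdot\sigma)/s+\ZZ$. As $\sigma$ varies, $x\cdot\sigma$ takes each value modulo $s$ exactly $s^{g-1}$ times. Adding up the minima of $x^tTx$ over the rows, we obtain
$$s^{g-1}\sum_{-s/2<j\leq s/2}\frac{j^2}{2s}=\frac{s^{g-1}(s^2+2)}{24}.$$

(2) We may assume that $a_1=b_1=0$. For $\tau=\mathrm{diag}(\tau_{11},\tau')$ one has $\theta_{\sigma,km}(\tau)=\theta_{\sigma_1,0}(\tau_{11})\,\theta_{\sigma',km'}(\tau')$, where the prime indicates omission of the first coordinates. Along $\HH_1\times\HH_{g-1}$ our matrix thus has rank at most $s^{g-1}$, and a determinant vanishes to order at least the corank.
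\end{proof}

Theorem \ref{determinants} follows from Proposition \ref{transversal} and Proposition \ref{detorders} (1).

\medskip

\noindent\emph{Proof of Theorem \ref{main} when $g=3,4$.}
We apply Proposition \ref{criterion} with $f:=\mathcal D_{em}$ and $G:=\chi_g$, for the following values of the parameters:
$$\begin{array}{c|cccccccc}
g&s&e&n_0&k&\beta&s(G)&y&(1-y)k/\beta+y\,s(G)\\ \hline
4&2&60&7&8&2&17/2&11/50&499/100\\
3&4&420&8&32&12&9&21/100&1199/300
\end{array}$$
The vector $em$ has order $N/\gcd(N,e)$. By assumption this exceeds $s(s^g-1)/(s-1)$, which equals $30$ for $g=4$ and $84$ for $g=3$. Hence we may take $f\neq0$, by Proposition \ref{transversal}.

Every positive integer $n<n_0$ divides $e$. If $(\gamma,Q)$ is a boundary pair of level $n<n_0$ and $\gamma^{-1}m=(a,b)$, then $x\cdot ea\in\ZZ$ for all $x\in\ZZ^g\cap Q(\QQ^g)$. Condition (1) now follows from Proposition \ref{detorders} (1) and Lemma \ref{hermite}.

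The numbers $n_0(ry)^r$ are at least $1.5,\ 1.35,\ 2.01,\ 4.1$ when $g=4$, and at least $1.6,\ 1.41,\ 2.0003$ when $g=3$. This is condition (2). The last column of the table gives condition (3). By Proposition \ref{detorders} (2), the multiplicity of $f$ along $Z$ is at least $4\beta$ in both cases, so condition (4) holds too. \hfill $\Box$

\section{The singularities of $\cA_g^1(N)$}

In this section we prove the extension statement used in Proposition \ref{criterion}. We set $d\tau:=\bigwedge_{i\leq j}d\tau_{ij}$.

\begin{theorem}\label{extension}
Let $g\geq3$ and $N\geq5$. Let $F$ be a modular form of weight $l(g+1)$ for $\Gamma$, with trivial character, such that $\ord_{\gamma,Q}(F)\geq l$ for all boundary pairs. If $g\leq4$, assume in addition that $N>12$ and that $F$ has multiplicity at least $(5-g)l$ along $Z$. Then $F\,d\tau^{\otimes l}$ is holomorphic on every smooth projective model of $\cA_g^1(N)$.
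\end{theorem}

For $\cA_g$ itself and $g\geq5$ this is due to Tai \cite{T}, whose method we follow. For the treatment of the toric directions see also \cite{Ma}. Recall that if a linear map $\psi$ of finite order has eigenvalues $\ee(t_j)$ with $0\leq t_j<1$, then $\age(\psi):=\sum_j t_j$.

\begin{lemma}\label{agelemma}
Let $g\geq3$ and let $\psi\neq\pm1$ be an element of finite order in $\GL_g(\CC)$ such that $\psi\oplus\overline\psi$ has integral characteristic polynomial. If $\age(\Sym^2\psi)<1$, then $g\leq4$, one of $\pm\psi$ has eigenvalues $\ee(1/6),1,\ldots,1$, and $\age(\Sym^2\psi)=(g+1)/6$.
\end{lemma}

\begin{proof}
Write the eigenvalues of $\psi$ as $\pm\ee(u_j)$ with $0\leq u_j<1/2$, and let $p$ be the number of minus signs. Their squares are eigenvalues of $\Sym^2\psi$, so $\sum_j u_j<1/2$. It follows that
$$\age(\Sym^2\psi)=(g+1)\sum_j u_j+\frac{p(g-p)}{2}.$$
Since $g\geq 3$, we must have $p=0$ or $p=g$, and after a change of sign we may assume $p=0$. Moreover $\sum_j u_j<1/(g+1)\leq1/4$.

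Let $\zeta\neq1$ be an eigenvalue of $\psi$. Its Galois conjugates are eigenvalues of $\psi\oplus\overline\psi$, so they have positive real part. All conjugates of the algebraic integer $\zeta+\zeta^{-1}-1$ then have absolute value less than $1$, hence this integer is zero. Thus every non-zero $u_j$ equals $1/6$, and there is exactly one of them.
\end{proof}

We choose a toroidal compactification of $\Gamma\backslash\HH_g$ whose cones are regular with respect to the lattices of translations in the conjugates of $\Gamma$ (cf. \cite{AMRT}, \cite{T}). By (\ref{regular}), these lattices do not change when $\Gamma$ is replaced by $\pm\Gamma$. Up to conjugation in $\Sp_{2g}(\ZZ)$, every point has a neighbourhood $V/H$, where $H$ is a finite group and
$$V\subset \HH_{g-r}\times\CC^{(g-r)\times r}\times Y$$
is open. Here $0\leq r\leq g$, and $Y$ is a smooth toric variety whose torus is the quotient of $\Sym^2\CC^r$ by the lattice of translations. The elements of $H$ are induced by elements $\gamma\in\Gamma$ of the parabolic subgroup preserving an isotropic sublattice of rank $r$. Such a $\gamma$ has a Levi part $(\gamma_1,u)\in\Sp_{2g-2r}(\ZZ)\times\GL_r(\ZZ)$.

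\begin{proposition}\label{ages}
Let $g\geq3$ and $N\geq 5$, with $N>12$ if $g\leq4$. Suppose that $\gamma$ acts non-trivially on $V$, fixes a point $x\in V$, and has age less than $1$ on $T_xV$. Then $g\leq4$, the age is at least $(g+1)/6$, and $\gamma$ acts on $V$ with order $6$. Its fixed points lie on a submanifold of $V$ which is the closure of the image of a component of $Z$.
\end{proposition}

\begin{proof}
Both $\gamma_1$ and $u$ have finite order. Let $\psi_1$ be the action of $\gamma_1$ on the tangent space of the $(g-r)$-dimensional abelian variety which it fixes, and put $\psi:=\psi_1\oplus u$. The space $T_xV$ has an invariant filtration whose graded pieces are $\Sym^2\psi_1$, $\psi_1\otimes u$ and the tangent space to $Y$.

On $Y$, the element $\gamma$ acts by the toric automorphism induced by $\Sym^2u$, followed by a translation. In the directions normal to the torus orbit of $x$, it therefore acts by a monomial matrix. A cycle of length $j$ in the underlying permutation contributes at least $(j-1)/2$ to the age, which is the age of the permutation matrix of that cycle. Along the orbit, $\gamma$ acts by the quotient of $\Sym^2u$ by this permutation representation. Altogether the age on $T_xV$ is at least $\age(\Sym^2\psi)$.

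The unipotent radical of the parabolic subgroup acts on the factor $\CC^{(g-r)\times r}$ by translations, and its only elements with a fixed point are of the form $t_Q$. If $\psi=\pm1$, then $\gamma=\pm t_Q$. The minus sign is excluded by (\ref{regular}), and $t_Q\in\Gamma$ acts trivially on $V$. Hence $\psi\neq\pm1$ and Lemma \ref{agelemma} applies. We find that $g\leq 4$, that the age is at least $(g+1)/6$, and that one of the elements $\gamma'=\pm\gamma$ has characteristic polynomial $(X^2-X+1)(X-1)^{2g-2}$.

These two factors generate the unit ideal of $\ZZ[X]$. Thus $\gamma'$ preserves an orthogonal decomposition $\ZZ^{2g}=W_1\oplus W_2$, where $W_1$ has rank $2$ and $W_2$ contains the isotropic sublattice. Let $\gamma_s$ act as $\gamma'$ on $W_1$ and as the identity on $W_2$. Then $\gamma_s^{-1}\gamma'$ lies in the unipotent radical, and its sixth power $\gamma^6$ fixes $x$. It follows that $\gamma'=\gamma_s\,t_Q$ for some $Q$.

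Write $m=m_1+m_2$ according to the decomposition. If $\gamma=-\gamma'$, the relation $\gamma m\equiv m$ gives $3m_1\equiv0$ and $4m_2\equiv0$, contrary to $N>12$. So $\gamma=\gamma'$. Since $\gamma_s-1$ is invertible on $W_1$, we get $m_1\equiv0$. Consequently $\gamma_s$ and $t_Q$ belong to $\Gamma$, and $\gamma$ acts on $V$ as $\gamma_s$, which has order $6$.

Choose the symplectic basis so that $W_1$ corresponds to the first coordinate. Then $\gamma_s$ acts on $\tau_{11}$ with a unique fixed point, and over this point it multiplies $\tau_{12},\ldots,\tau_{1g}$ by a primitive sixth root of unity. Its fixed locus is contained in the submanifold $\tau_{12}=\cdots=\tau_{1g}=0$ of $V$. Because $m_1\equiv 0$, this is the closure of the image of a component of $Z$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{extension}.}
The form $d\tau$ has simple poles along the boundary of each chart $V$. By the assumption on orders, $\omega:=F\,d\tau^{\otimes l}$ is holomorphic on $V$.

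Let $E$ be a prime divisor on a resolution of $V/H$. Let $w$ be the order of vanishing along a divisor over $V$ lying above $E$, and let $e$ be the ramification index. If $e=1$, then $\omega$ is regular along $E$, because $V$ is smooth. Otherwise, let $\gamma$ be the generator of the inertia group which multiplies a uniformizer of $w$ by $\ee(1/e)$.

At a point of the centre of $w$, choose local coordinates $z_j$ with $z_j\circ\gamma=\ee(t_j)z_j$ and $0\leq t_j<1$. Then $w(z_j)\equiv et_j\bmod e$, so $w(z_j)\geq et_j$. Write $\omega=\varphi\cdot(\bigwedge_j dz_j)^{\otimes l}$. The form $\bigwedge_j dz_j/z_j$ has at most a simple pole along $w$, and we obtain the Reid--Tai estimate
$$e\bigl(\ord_E(\omega)+l\bigr)=w(\omega)+l\ \geq\ w(\varphi)+l\sum_j w(z_j)\ \geq\ w(\varphi)+el\,\age(\gamma).$$
If $\age(\gamma)\geq1$, this gives $\ord_E(\omega)\geq0$. If not, Proposition \ref{ages} shows that $g\leq4$, $e=6$ and $\age(\gamma)\geq(g+1)/6$. It also shows that $w$ is centred on a submanifold along which $\varphi$ has multiplicity at least $(5-g)l$. Therefore
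$$6\bigl(\ord_E(\omega)+l\bigr)\geq(5-g)l+(g+1)l=6l,$$
and again $\ord_E(\omega)\geq0$. \hfill $\Box$

\end{document}
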